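# Ovoids of Hermitian polar spaces without transitivity: a logarithmic bound on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Li proved that $H(n,q^2)$ has no transitive ovoid for $n\ge5$. We show that it has no ovoid at all once $n\ge 24\log_2p+156$, where $p$ is the characteristic. The best previous threshold, due to Moorhouse, has order $\sqrt p$. The proof is elementary and gives a logarithmic bound for every finite classical polar space. For all $n\geq 5$, we also bound the order of the group of an ovoid under a divisibility hypothesis weaker than transitivity.

## 1. Introduction

An *ovoid* of a finite classical polar space is a set of points meeting every generator exactly once. Its points are pairwise non-perpendicular, and any set of points with this property is a *partial ovoid*. Throughout, $p$ is a prime and $q=p^d$.

### Known results

Thas [14] showed that $H(n,q^2)$ has no ovoid for even $n\ge4$. For odd $n$, an ovoid has $q^n+1$ points. Projecting from a point outside an ovoid gives an ovoid in rank one less, so non-existence passes to higher ranks.

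Feng and Li [8], building on Bamberg and Penttila [5], proved that a transitive ovoid of $H(n,q^2)$, $n\ge 3$, has $n=3$. They showed that it is classical, of Singer type, or one of three sporadic examples. Feng, Li and Tao [9] later studied $m$-ovoids with a transitive irreducible group. Since $H(3,q^2)$ has many non-transitive ovoids, we concentrate on the assertion for $n\ge5$.

Without a symmetry assumption, the best general results are the $p$-rank bounds of Blokhuis and Moorhouse [6] and Moorhouse [13]. If $H(n,q^2)$ has an ovoid, then
$$p^n\le\binom{p+n-1}{n}^2-\binom{p+n-2}{n}^2. \tag{1}$$
This excludes $n\ge7$ for $p=2,3$. For large $p$ it permits all $n$ up to $(e+o(1))\sqrt p$. The threshold for hyperbolic quadrics also has order $\sqrt p$, and the refinement by Arslan and Sin [2] does not change this order. See [3, 4] for accounts of these bounds. In addition, De Beule and Metsch [7] showed that $H(5,4)$ has no ovoid.

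### New results

The first theorem removes transitivity beyond a logarithmic dimension.

**Theorem 1.** *If $H(n,q^2)$ has an ovoid, then*
$$n<24\log_2p+156.$$
*If $p>2^{10}$, then $n<24\log_2p+56$.*

The bound does not depend on $d$, and it is stronger than (1) for every $p>30000$. For $p=10^6+3$, inequality (1) permits every odd $n\le2700$, whereas Theorem 1 gives $n\le533$.

The method is not specific to Hermitian forms. A *$\mu$-ovoid*, for $\mu\ge1$, is a set of points meeting every generator in exactly $\mu$ points.

**Theorem 2.** *Let $\mathcal P$ be a finite classical polar space of rank $r$, defined on $\mathbb F_Q^{\,m}$, where $Q=p^f$.*

- *(a) If $\mathcal P$ has an ovoid, then $r<16\log_2p+94$.*
- *(b) If $\mathcal P$ has a $\mu$-ovoid, then $r<\mu+16\log_2p+93$.*
- *(c) Every partial ovoid of $\mathcal P$ has at most $Q^{m/2+1}\,2^{-f(m/44-4)}$ points.*

For comparison with (b), the non-existence result for all polar spaces in [3, Corollary 1.2] applies only when $r>\mu(p-1)$.

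The last theorem applies to every $n\ge5$. Let $\Phi$ be the largest divisor of $p^{2nd}-1$ that is coprime to $p^i-1$ for all $1\le i<2nd$. It divides $q^n+1$.

**Theorem 3.** *Let $n\ge5$, let $O$ be an ovoid of $H(n,q^2)$, and let $G$ be its stabilizer in $\mathrm{P\Gamma U}(n+1,q^2)$.*

- *(a) If $\gcd(|G|,\Phi)>2n+1$, then $|G|<4nd\,q^{(n+3)/2}$. In particular, $G$ has more than $q^{(n-3)/2}/(4nd)$ orbits on $O$.*
- *(b) The order of $G$ is not divisible by $q^n+1$, except possibly when $n=5$ and $q\in\{3,4,9,19\}$.*

A transitive group has order divisible by $q^n+1$. So (b) strengthens the non-existence theorem of [8] for all but four pairs $(n,q)$, and its proof uses no computer.

We do not decide whether $H(5,q^2)$ has an ovoid, and for small $p$ the bound (1) remains better than Theorem 1. The argument for Theorems 1 and 2 is self-contained. Theorem 3 depends on the classification of finite simple groups through [11].

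### Method

The vectors lying over a large partial ovoid have many large Fourier coefficients, and hence large additive energy. They therefore contain a large set $A$ with a small difference set. On the other hand, every function on $A$ is a polynomial of low degree, and we show that this forces $A-A$ to be large.

## 2. The main inequality

Put $\lambda=\log_2p$.

**Proposition 4.** *Let $b$ be a nondegenerate bilinear form on $\mathbb F_p^M$. Let $U_1,\dots,U_N$ be subspaces of dimension $k\ge1$ such that $b$ vanishes on each $U_i\times U_i$ and is a perfect pairing on $U_i\times U_j$ for $i\ne j$. Suppose that $N\ge2p^{2k}$, and put*
$$\kappa=M+2k-2\log_pN.$$
*Then $\kappa\ge0$ and*
$$M\le(8\lambda+3)\kappa+20k+26+\frac{8+8.2\sqrt{kM}}{\lambda}. \tag{2}$$

For the proof, put $P=p^k$, $K=p^\kappa=P^2p^M/N^2$, and
$$C=\bigcup_{i=1}^N\,(U_i\setminus\{0\}).$$
If $x\in U_i\cap U_j$ with $i\ne j$, then $b(x,U_j)=0$, so $x=0$. Hence $|C|=(P-1)N$.

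### 2.1 Additive energy

Let $\rho(w)$ be the number of pairs $(x,y)\in C^2$ with $x-y=w$, and let $\mathcal E=\sum_w\rho(w)^2$.

**Lemma 5.** *We have $\mathcal E\ge|C|^3/K$. In particular, $\kappa\ge0$.*

*Proof.* Put $F(y)=\sum_{x\in C}\exp(2\pi \mathrm i\,b(x,y)/p)$. Orthogonality of characters gives $\mathcal E=p^{-M}\sum_y|F(y)|^4$.

Let $y\in U_j\setminus\{0\}$. The functional $b(\cdot,y)$ vanishes on $U_j$ and is nonzero on every other $U_i$. Thus $F(y)=(P-1)-(N-1)=P-N$, and so
$$\mathcal E\ge p^{-M}|C|(N-P)^4.$$
Since $N\ge2P^2$, we have
$$(N-P)^2\ge N^2(1-2P/N)\ge N^2(1-1/P)=N|C|/P.$$
Therefore $\mathcal E\ge|C|^3N^2/(P^2p^M)=|C|^3/K$. The trivial bound $\mathcal E\le|C|^3$ now gives $K\ge1$. ∎

The next lemma is the Balog–Szemerédi–Gowers theorem, with the exponent obtained by Schoen [15]. We include a proof to make the constants explicit.

**Lemma 6.** *There is $A\subseteq C$ with $|A|\ge|C|/(4K)$ and $|A-A|\le2^{12}K^4|A|$.*

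*Proof.* Put $\nu=|C|$ and $\theta=\nu/(16K)$. Call $(x,y)\in C^2$ *bad* if $\rho(x-y)<\theta$. Let $B_z=C\cap(C+z)$, and let $\beta_z$ be the number of bad pairs in $B_z^2$.

We have $|B_z|=\rho(z)$ and $\sum_z|B_z|=\nu^2$. A pair $(x,y)\in C^2$ lies in $B_z^2$ for exactly $\rho(x-y)$ values of $z$, so $\sum_z\beta_z\le\theta\nu^2$. By Lemma 5,
$$\sum_z\Big(|B_z|^2-8\beta_z-\frac{\nu}{2K}|B_z|\Big)\ge\frac{\nu^3}{K}-\frac{\nu^3}{2K}-\frac{\nu^3}{2K}=0.$$
Some nonempty $B=B_z$ therefore contributes a nonnegative term. Then $|B|\ge\nu/(2K)$, and $B^2$ contains at most $|B|^2/8$ bad pairs.

Let $A$ consist of those $x\in B$ for which $(x,y)$ is bad for at most $|B|/4$ elements $y\in B$. Then $|A|\ge|B|/2\ge\nu/(4K)$.

For each $w\in A-A$, fix $x,x'\in A$ with $w=x-x'$. There are at least $|B|/2$ elements $y\in B$ for which neither $(x,y)$ nor $(x',y)$ is bad. Each such $y$ gives at least $\theta^2$ quadruples $(c_1,c_2,c_3,c_4)\in C^4$ with
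$$c_1-c_2=x-y,\qquad c_3-c_4=x'-y.$$
Such a quadruple determines $w=c_1-c_2-c_3+c_4$, and then determines $y$. Hence $|A-A|\,\theta^2|B|/2\le\nu^4$, which gives
$$|A-A|\le\frac{2^9K^2\nu^2}{|B|}\le2^{11}K^4|B|\le2^{12}K^4|A|.\qquad∎$$

### 2.2 Interpolation

The next lemma uses the polynomials that underlie the $p$-rank bounds [6, 13].

**Lemma 7.** *Every function $C\to\mathbb F_p$ is the restriction of a polynomial of degree at most $2k(p-1)$.*

*Proof.* Let $c\in U_j\setminus\{0\}$. Choose a basis $u_1,\dots,u_k$ of $U_j$, and linear functionals $\ell_1,\dots,\ell_k$ on $\mathbb F_p^M$ that restrict to a basis of $U_j^*$. Consider
$$\prod_{i=1}^k\big(1-b(x,u_i)^{p-1}\big)\cdot\prod_{i=1}^k\big(1-\ell_i(x-c)^{p-1}\big).$$
On $C$, the first product is the indicator function of $U_j\setminus\{0\}$. On $U_j$, the second is the indicator function of $c$. So the polynomial restricts to the indicator function of $c$ on $C$, and these functions span all functions on $C$. ∎

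### 2.3 Standard monomials and difference sets

Order $\mathbb Z_{\ge0}^M$ by the graded lexicographic order $\prec$, and write $|\alpha|=\sum_i\alpha_i$. For $S\subseteq\mathbb F_p^M$, let $D(S)$ be the set of $\alpha$ such that the function $x^\alpha|_S$ is not a linear combination of the functions $x^\gamma|_S$ with $\gamma\prec\alpha$. We use four standard facts.

1. We have $|D(S)|=|S|$, since the selected monomials form a basis of the functions on $S$.
2. If $\alpha\in D(S)$ and $0\le\beta\le\alpha$ coordinatewise, then $\beta\in D(S)$. Indeed, a relation for $x^\beta$ can be multiplied by $x^{\alpha-\beta}$. Since $x_i^p=x_i$ on $S$, it follows that $D(S)\subseteq\{0,\dots,p-1\}^M$.
3. If every function on $S$ is a polynomial of degree at most $\Delta$, then $|\alpha|\le\Delta$ for all $\alpha\in D(S)$.
4. By linear duality, $\alpha\in D(S)$ if and only if there is $u:S\to\mathbb F_p$ such that $\sum_xu(x)x^\gamma$ is zero for all $\gamma\prec\alpha$ and nonzero for $\gamma=\alpha$.

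The next lemma is in the spirit of the polynomial proof of the Cauchy–Davenport theorem [1]. The idea of estimating sumsets through down-closed sets is familiar from compression arguments such as [10].

**Lemma 8.** *Let $A\subseteq\mathbb F_p^M$ and $\alpha,\beta\in D(A)$. If $\alpha_i+\beta_i<p$ for all $i$, then $\alpha+\beta\in D(A-A)$.*

*Proof.* Take functions $u$ and $v$ for $\alpha$ and $\beta$ as in fact 4. Define $w$ on $A-A$ by $w(z)=\sum_{x-y=z}u(x)v(y)$, where $x,y\in A$. The binomial theorem gives
$$\sum_zw(z)z^\gamma=\sum_{\gamma'+\gamma''=\gamma}(-1)^{|\gamma''|}\Big(\prod_i\binom{\gamma_i}{\gamma_i'}\Big)\Big(\sum_xu(x)x^{\gamma'}\Big)\Big(\sum_yv(y)y^{\gamma''}\Big).$$
A nonzero term requires $\gamma'\succeq\alpha$ and $\gamma''\succeq\beta$. So the sum vanishes for $\gamma\prec\alpha+\beta$. For $\gamma=\alpha+\beta$, only the term $(\gamma',\gamma'')=(\alpha,\beta)$ remains, and it is nonzero because $\alpha_i+\beta_i<p$ for all $i$. Now apply fact 4. ∎

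**Lemma 9.** *Let $A\subseteq\mathbb F_p^M$ be nonempty, and suppose that every function on $A$ is a polynomial of degree at most $\Delta=2k(p-1)$. Define the real number $\sigma$ by*
$$p^\sigma=\tfrac12|A|\exp\big(-2\sqrt{2kM}\big).$$
*Then $|A-A|\ge2^{\sigma-12k-1}|A|$.*

*Proof.* The number of $\alpha\in\mathbb Z_{\ge0}^M$ with $|\alpha|\le\Delta$ and exactly $j$ nonzero coordinates is
$$\binom Mj\binom\Delta j\le p^j\,\frac{(2kM)^j}{(j!)^2}.$$
Also $\sum_j(2kM)^j/(j!)^2\le\exp(2\sqrt{2kM})$. So at most $|A|/2$ elements of $D(A)$ have at most $\sigma$ nonzero coordinates. Let $D'$ be the set of the remaining elements of $D(A)$. Then $|D'|\ge|A|/2$.

For $\alpha\in D'$, let $Y(\alpha)$ be the set of all $\gamma$ such that
$$\gamma_i\in\{2\alpha_i-1,\,2\alpha_i\}\ \text{ if }0<\alpha_i<p/2,\qquad\gamma_i=\alpha_i\ \text{ otherwise}.$$
Each such $\gamma$ has all coordinates less than $p$, and equals $\alpha+\beta$ for some $0\le\beta\le\alpha$. By fact 2 and Lemma 8, $Y(\alpha)\subseteq D(A-A)$.

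Since $|\alpha|\le\Delta$, fewer than $4k$ coordinates of $\alpha$ are at least $p/2$. Hence $|Y(\alpha)|\ge2^{\sigma-4k}$.

It remains to bound the overlaps. Suppose that $\gamma\in Y(\alpha)$. If $\gamma_i<p/2$, then $\alpha_i\le\gamma_i<p/2$, so $\alpha_i=\lceil\gamma_i/2\rceil$. If $\gamma_i\ge p/2$, then $\alpha_i\in\{\gamma_i,\lceil\gamma_i/2\rceil\}$. There are fewer than $8k$ indices of the second kind, because $|\gamma|\le2\Delta$. Thus each $\gamma$ lies in at most $2^{8k}$ of the sets $Y(\alpha)$, and
$$|A-A|=|D(A-A)|\ge\tfrac12|A|\cdot2^{\sigma-4k}\cdot2^{-8k}.\qquad∎$$

### 2.4 Proof of Proposition 4

Take $A\subseteq C$ from Lemma 6. By Lemma 7 it satisfies the hypothesis of Lemma 9. Comparing the two bounds on $|A-A|$ gives
$$\sigma\le12k+13+4\lambda\kappa.$$
On the other hand, $|A|\ge PN/(8K)=p^{M/2+2k-3\kappa/2}/8$. Since $2\sqrt2\log_2e<4.1$, the definition of $\sigma$ gives
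$$\sigma\ge\frac M2+2k-\frac{3\kappa}2-\frac{4+4.1\sqrt{kM}}\lambda.$$
These two inequalities together give (2). ∎

## 3. Proofs of Theorems 1 and 2

Let $h$ be a nondegenerate reflexive sesquilinear form on $\mathbb F_Q^{\,m}$, where $Q=p^f$. Let $U_1,\dots,U_N$ be pairwise non-perpendicular isotropic points. Viewed over $\mathbb F_p$, they satisfy the conditions on subspaces in Proposition 4, with
$$b=\mathrm{Tr}_{\mathbb F_Q/\mathbb F_p}\circ h,\qquad k=f,\qquad M=mk.$$
For a quadric we take $h$ to be the polar form. This is degenerate only for parabolic quadrics in characteristic 2. In that case we pass to the isomorphic symplectic polar space, which lowers $m$ by one and only strengthens the bound in Theorem 2(c).

**Proof of Theorem 1.** We may assume that $n\ge5$ is odd. Here $m=n+1$, $k=2d\ge2$, and $N=q^n+1\ge2q^4=2p^{2k}$. Since $N>p^{k(m-1)/2}$, we have $\kappa<3k$. Dividing (2) by $k$ gives
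$$m<24\lambda+42+\frac{4+8.2\sqrt m}{\lambda}.$$
Write $m=24\lambda+x$, where we may assume that $x\ge0$.

Since $\lambda\ge1$, we get $x<46+8.2\sqrt{24+x}$, which forces $x<157$. If $\lambda\ge10$, we get $x<42.4+8.2\sqrt{2.4+x/100}$, which forces $x<57$. As $n=m-1$, both claims follow. ∎

**Proof of Theorem 2.** (a) We may assume that $m\ge8$. Depending on the type of the polar space, an ovoid has $Q^{m/2-1}+1$, $Q^{(m-1)/2}+1$ or $Q^{m/2}+1$ points. Hence $N\ge2Q^2$ and $\kappa<4k$. Dividing (2) by $k$ gives
$$m<32\lambda+66+8.2\sqrt m/\lambda.$$
If $m=32\lambda+x$ with $x\ge0$, then $x<66+8.2\sqrt{32+x}$, so $x<188$. The claim follows from $2r\le m$.

(b) We may assume that $r\ge\mu$. Consider more generally nonnegative integer weights on the points whose sum on every generator is $\mu$. If all nonzero weights equal $\mu$, then their support is an ovoid.

Otherwise, choose a point $X$ of weight $w$ with $0<w<\mu$. Give each line of the polar space through $X$ the total weight of its other points. This is a weighting of the quotient polar space, of rank $r-1$, whose sum on every generator is $\mu-w$.

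Repeating this at most $\mu-1$ times produces an ovoid in rank at least $r-\mu+1$. Now apply (a).

(c) Suppose first that $N\ge2Q^2$. We have $8.2\sqrt{kM}\le M/2+34k$ and $k,\lambda\ge1$, so (2) gives $M/2\le11\lambda\kappa+88k$. Therefore
$$N=p^{M/2+k}\,2^{-\lambda\kappa/2}\le Q^{m/2+1}\,2^{-f(m/44-4)}.$$
The right side increases with $m$ and already exceeds $2Q^2$ at $m=2$. So the bound also holds when $N<2Q^2$. ∎

## 4. Proof of Theorem 3

As in [5, 8], we use primitive prime divisors to reduce to the normalizer of a Singer group. Feng and Li used Kloosterman sums for one orbit of the full Singer group. We use twisted sums to treat all of its subgroups.

We need three published results.

**(Z)** [11, Lemma 2.1]. For $n\ge5$ we have $\Phi\ge2nd+1$, with equality only if $p=2$.

**(GM)** [11, Theorem 2.2]. Let $c\ge3$, and let $j$ be odd with $c/2<j\le c$. Let $\ell$ be a prime modulo which $Q$ has order $j$. Suppose that an irreducible group $H\le\mathrm{GL}_c(Q)$ contains an element of order $\ell^2$, or that $\ell>2j+1$ and $H$ contains an element of order $\ell$. Then one of the following holds:

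- (i) $H$ contains one of the classical groups $\mathrm{SL},\mathrm{SU},\mathrm{Sp},\Omega$ on $\mathbb F_Q^{\,c}$;
- (ii) $H$ preserves an extension field structure of degree greater than 1 dividing $\gcd(c,j)$;
- (iii) $H$ normalizes $\mathrm{GL}_c(Q_0)$ for a proper subfield $\mathbb F_{Q_0}$.

The further cases in [11, Table 1] all have $j$ even.

**(L)** [12]. Let $T$ be the norm-one subgroup of a quadratic extension $\mathbb F_{Q^2}/\mathbb F_Q$. If $\chi$ is a character of $T$ and $\Psi$ is a nontrivial additive character of $\mathbb F_{Q^2}$, then $\big|\sum_{\beta\in T}\chi(\beta)\Psi(\beta)\big|\le2\sqrt Q$.

Let $(V,h)$ be the Hermitian space defining $H(n,q^2)$. By [14], $n$ is odd. By [7] and projection, $q\ge3$.

**Lemma 10.** *Suppose that $\gcd(|G|,\Phi)>2n+1$. Then $V=V_0\perp W$ with $\dim V_0=1$, and $W$ can be identified with $E=\mathbb F_{q^{2n}}$ so that the following hold.*

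- *For some $\theta\in E^*$, we have $h(x,y)=\mathrm{Tr}_{E/\mathbb F_{q^2}}(\theta xy^{q^n})$ for all $x,y\in W$.*
- *Let $T=\{\beta\in E:\beta^{q^n+1}=1\}$ act trivially on $V_0$ and by multiplication on $W$. Then $[G:G\cap T]$ divides $2nd$.*

*Proof.* Let $\Gamma$ be the preimage of $G\cap\mathrm{PGU}(V)$ in $\mathrm{GU}(V)$. If a prime $\ell$ divides $\Phi$, then $p$ has order $2nd$ modulo $\ell$. So $\ell\ge2nd+1$, and the Sylow $\ell$-subgroups of $\mathrm{GL}(V)$ are cyclic. The hypothesis therefore gives such a prime $\ell$ and an element $g\in\Gamma$ whose order is either $\ell>2n+1$ or $\ell^2$.

Every nontrivial irreducible constituent of $g$ has dimension divisible by $n$. Hence $V=V_0\perp W$, where $V_0=\ker(g-1)$ has dimension 1 and $g$ is irreducible on $W=\mathrm{im}(g-1)$. These are the only nonzero proper $g$-invariant subspaces. The algebra $E=\mathbb F_{q^2}[g|_W]$ is a field of order $q^{2n}$, and it is the centralizer of $g$ in $\mathrm{End}(W)$.

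We apply (GM) twice, using two observations.

First, the number of vectors spanning points of $O$ is $(q^2-1)(q^n+1)<q^{n+3}/3$. On the other hand, every orbit on nonzero vectors of a classical group in (i) has length at least $Q^{c-1}/3$, by the standard orbit lengths.

Second, (iii) is impossible if $j>1$ and $Q^c\le q^{2n+2}$. Indeed, the normalizer in (iii) is $\mathbb F_Q^*\,\mathrm{GL}_c(Q_0)$. Its order is prime to $\ell$, because $Q_0^c\le q^{n+1}<p^{2nd}$.

Suppose that $\Gamma$ is irreducible on $V$, and apply (GM) with $(c,j,Q)=(n+1,n,q^2)$. The observations exclude (i) and (iii), and $\gcd(n+1,n)=1$ excludes (ii). So $\Gamma$ is reducible. Being unitary, it preserves both $V_0$ and $W$.

Let $H$ be the subgroup generated by all $\ell$-elements of $\Gamma$. It acts trivially on $V_0$. Its centralizer in $\mathrm{End}(W)$ is a subfield $F=\mathbb F_{q^{2a}}$ of $E$, where $a\mid n$.

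Suppose that $a<n$. Then $n/a\ge3$ and $n-2a\ge3$. Apply (GM) to $H$ acting on $W$ over $F$, with $c=j=n/a$.

- In case (i), note that a vector spanning a point of $O$ has nonzero $W$-component. Its orbit has length at least $q^{2n-2a}/3\ge q^{n+3}/3$, which is impossible.
- In case (ii), $H$ centralizes the larger field, since $H$ is generated by $\ell$-elements and $\ell>n$. This contradicts the definition of $F$.
- Case (iii) was excluded above.

Thus $F=E$, and $H|_W\le E^*$.

The adjoint map of $h$ sends $g$ to $g^{-1}$ and conjugates scalars. It therefore induces the involution $x\mapsto x^{q^n}$ of $E$. This gives the stated formula for $h$, and shows that the isometries in $E^*$ are the elements of $T$.

Finally, $H$ is characteristic in $\Gamma$. So $G$ preserves $V_0$ and $W$, and acts by conjugation on $E=\mathbb F_{q^2}[H|_W]$. An element of the kernel of this action is represented by a linear similarity that is the identity on $V_0$ and lies in $E^*$ on $W$. Such a map is an isometry, so it lies in $T$. Hence $G/(G\cap T)$ embeds in $\mathrm{Aut}(E)$, which has order $2nd$. ∎

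**Lemma 11.** *In the setting of Lemma 10, the group $T_0=G\cap T$ satisfies $|T_0|<2q^{(n+3)/2}$.*

*Proof.* If $O$ were contained in $W$, it would be an ovoid of $H(n-1,q^2)$, contrary to [14]. So there is a point $\langle v+x\rangle\in O$ with $0\ne v\in V_0$ and $0\ne x\in W$. Put $a=h(v,v)\ne0$ and $c=\theta x^{q^n+1}\ne0$, and write $\mathrm{Tr}=\mathrm{Tr}_{E/\mathbb F_{q^2}}$.

The points $\langle v+\beta x\rangle$ with $\beta\in T_0$ are distinct and lie in $O$. Hence, for $\beta\in T_0$, the value
$$h(v+\beta x,v+x)=a+\mathrm{Tr}(c\beta)$$
is zero exactly when $\beta=1$.

Let $\psi$ be a nontrivial additive character of $\mathbb F_{q^2}$, and put $s=[T:T_0]$. Orthogonality gives
$$q^2=|T_0|+\frac1s\sum_\chi\sum_{t\in\mathbb F_{q^2}^*}\psi(ta)S_\chi(t),\qquad S_\chi(t)=\sum_{\beta\in T}\chi(\beta)\psi(\mathrm{Tr}(tc\beta)), \tag{3}$$
where $\chi$ runs over the $s$ characters of $T$ that are trivial on $T_0$. By (L), $|S_\chi(t)|\le2q^{n/2}$.

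The group $Z=T\cap\mathbb F_{q^2}$ has order $q+1$, and $S_\chi(tz)=\overline{\chi(z)}S_\chi(t)$ for $z\in Z$. So in (3) we may replace $\psi(ta)$ by
$$J_\chi(t)=\frac1{q+1}\sum_{z\in Z}\overline{\chi(z)}\,\psi(tza).$$
Parseval's identity gives $\sum_{t\in\mathbb F_{q^2}}|J_\chi(t)|^2=q^2/(q+1)$. By Cauchy–Schwarz, $\sum_{t\ne0}|J_\chi(t)|\le q\sqrt{q-1}$. Therefore
$$|T_0|\le q^2+2q^{n/2+1}\sqrt{q-1}<2q^{(n+3)/2},$$
where the last step uses $\sqrt{q-1}<\sqrt q-1/(2\sqrt q)$. ∎

**Proof of Theorem 3.** Part (a) follows from Lemmas 10 and 11, since $|G|\le2nd\,|T_0|$.

For (b), suppose that $q^n+1$ divides $|G|$. By (Z) and $q\ge3$, we have $\Phi>2n+1$, so both lemmas apply. The index $s=(q^n+1)/|T_0|$ divides $[G:T_0]$. Hence
$$s\mid\gcd(2nd,\,q^n+1),\qquad q^{(n-3)/2}<2s\le4nd. \tag{4}$$

If $n\ge7$, then $p\ge5$ by (1). The inequality $q^{(n-3)/2}<4nd$ then leaves only $(n,q)=(7,5)$. In that case $s\mid2$, contrary to (4).

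If $n=5$, then $q<2s\le20d$. For prime $q$, we have $s\le2$ unless $q\equiv-1\pmod5$, so $q\in\{3,19\}$. The proper prime powers with $q<20d$ are as follows.

| $q$ | 4 | 8 | 9 | 16 | 25 | 27 | 32 | 64 | 128 |
|---|---|---|---|---|---|---|---|---|---|
| $\gcd(10d,q^5+1)$ | 5 | 3 | 10 | 1 | 2 | 2 | 1 | 5 | 1 |

Among these, only $q=4$ and $q=9$ can satisfy $q<2s$. ∎
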